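\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\BMOA}{BMOA}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\sharp}{\#}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Hankel operators and the Szeg\H{o} flow: short proofs]{Hankel operators and the cubic Szeg\H{o} flow on the Hardy class: short proofs}
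\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of two theorems of G\'erard and Pushnitski: polynomials form a core for every Hankel operator with a symbol in $H^2$, and the cubic Szeg\H{o} flow on the circle has a continuous, norm preserving extension to $H^2$. The first proof uses a bounded analytic cut-off. The second rests on computing one trace in two ways.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{sec.a}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Hankel operators with symbols in $H^2$}
We write $H^p$ for the Hardy classes of the unit circle $\bbT$. For $h\in L^1(\bbT)$ with Fourier coefficients $\wh h_k$, put $\bbP h=\sum_{k\geq0}\wh h_kz^k$; thus $\bbP h\in H^2$ means that $\sum_{k\geq0}\abs{\wh h_k}^2<\infty$. Put also $Jf(z)=f(\overline z)$ and $f^\sharp=\overline{Jf}$. With a symbol $u\in H^2$ we associate the Hankel operator
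\begin{equation}
\Gamma_uf=\bbP(u\,Jf),\qquad \Dom\Gamma_u=\{f\in H^2:\bbP(u\,Jf)\in H^2\}.
\label{a1}
\end{equation}
This is the matrix $\{\wh u_{j+k}\}_{j,k\geq0}$ on its maximal domain. It is unbounded in general, but its domain always contains $H^\infty$.

The purpose of this note is to give simpler proofs of both main theorems of G\'erard and Pushnitski's paper \cite{GP}. Here is the first of them.

\begin{theorem}[{\cite[Theorem 1.1]{GP}}]\label{thm.a1}
For every $u\in H^2$, the operator \eqref{a1} has the following properties:
\begin{enumerate}[\rm (i)]
\item
it is closed;
\item
every $f\in\Dom\Gamma_u$ is a limit of polynomials in the graph norm of $\Gamma_u$;
\item
$\Gamma_u^*=\Gamma_{u^\sharp}$, with equality of domains.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
The substance of the theorem is part (ii). In \cite{GP} it is deduced from Timotin's classification \cite{Timotin} of the invariant subspaces of the direct sum of the shift and the backward shift, which depends on the Sz.-Nagy--Foias theory. Gu, Li and Ma \cite{GLM} have recently treated matrix symbols by means of a vector-valued version of this classification. The analogues for complex symbols on the line \cite{GP2,PT} rely on \cite{GP}. For positive semi-definite Hankel matrices there is a different approach, due to Berg and Szwarc \cite{BS}; see also \cite{PT} and \cite[Appendix~A]{MLZ}.

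Our proof of (ii) consists in multiplying $f$ by an analytic function which is close to $1$ and makes the product bounded, and then using dominated convergence. Such cut-offs are a classical device in the theory of the Smirnov class. For related uses of bounded outer multipliers in the study of unbounded operators, see Su\'arez \cite{Suarez} and Sarason \cite{Sarason}.

\subsection{The cubic Szeg\H{o} flow}
G\'erard and Grellier \cite{GG1} introduced the equation
\begin{equation}
i\partial_tu=\bbP(\abs{u}^2u),
\label{a2}
\end{equation}
whose energy is $E(u)=\frac14\norm{u}_{H^4}^4$, and solved it globally for sufficiently regular data. G\'erard and Koch \cite{GK} did the same for data in $\BMOA$. We denote by $\Phi(t)$, $t\in\bbR$, the resulting flow on $\BMOA$.

\begin{theorem}[{\cite[Theorem 1.3]{GP}}]\label{thm.a2}
The maps $\Phi(t)$ have extensions $\Phi(t):H^2\to H^2$ such that:
\begin{enumerate}[\rm (i)]
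\item
each $\Phi(t)$ preserves the $H^2$ norm;
\item
each $\Phi(t)$ is continuous in the $H^2$ norm;
\item
for each $u\in H^2$, the trajectory $t\mapsto\Phi(t)u$ belongs to $C(\bbR,H^2)$;
\item
each $\Phi(t)$ maps $H^4$ into itself and preserves $E$.
\end{enumerate}
\end{theorem}

We keep the general scheme of \cite{GP}. The extension is defined by the explicit formula of \cite{GG2}, and the main difficulty is part (i). As observed in \cite{GP}, it amounts to Parseval's identity for a particular vector $v$ and an orthonormal system $\{\Sigma^m\1\}_{m\geq0}$, where the isometry $\Sigma$ is a trace class perturbation of the shift.

In \cite{GP} this identity is reached in three steps. One takes the Wold decomposition of $\Sigma$. One shows that the unitary part is singular, using the Kato--Rosenblum theorem and spectral multiplicity theory. Finally, one uses the F.~and M.~Riesz theorem to show that the decomposition reduces an auxiliary unbounded anti-linear operator. The same route is taken on the line \cite{GP2} and in the matrix case \cite{GLM}. G\'erard and Lenzmann \cite{GL} settle a similar question for half-wave maps by another method, which uses the pure point spectrum of their Lax operator.

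We replace all three steps by two telescoping sums. The first one evaluates a trace, and shows that Parseval's identity holds for any vector $g$ such that
\begin{equation}
\sum_{m=0}^\infty\abs{\jap{\Sigma^mf,g}}^2\leq C\norm{f}^2,\qquad f\in H^2.
\label{a3}
\end{equation}
The second one shows that the resolvent regularisations of $v$ satisfy \eqref{a3}. The auxiliary steps also become shorter: convergence of the Lax operators follows from the existence of a common core, and (iv) follows from Fatou's lemma and time reversal. Both of these arguments are standard.

The two sums have classical antecedents. Bounds of the type \eqref{a3} are a basic tool of trace class scattering theory, going back to Rosenblum \cite{Rosenblum}. The stability of traces of commutators under trace class perturbations, and its link with absolutely continuous spectrum, are familiar from the work of Helton and Howe \cite{HH} and of Voiculescu \cite{Voiculescu}. The second sum involves the Moreau envelope \cite{Moreau} of a quadratic form, and the estimate behind it is a variational relative of Hansen's operator inequality \cite{Hansen}. No result of these five papers is needed below.

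\subsection{The structure of the paper}
Section~\ref{sec.b} contains the proof of Theorem~\ref{thm.a1}. In Section~\ref{sec.c} we list the facts about \eqref{a2} that we take from \cite{GG1,GG2,GK}, and derive Theorem~\ref{thm.a2} from the conservation of the norm. The latter is established in Section~\ref{sec.d}. No statement of \cite{GP} is assumed.

\subsection{Notation}
The symbols $\jap{\cdot,\cdot}$ and $\norm{\cdot}$ refer to $L^2(\bbT)$ with the normalised Lebesgue measure $d\lambda$; the inner product is linear in the first argument. We write $\calP$ for the polynomials in $z$, $\1$ for the constant function $1$, and $S$ for multiplication by $z$ on $H^2$. A sequence of functions converges \emph{boundedly} if it is bounded in $L^\infty(\bbT)$ and converges almost everywhere. Every $\varphi\in H^\infty$ is a bounded limit of elements of $\calP$, namely of its Fej\'er means.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
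\section{Hankel operators with symbols in $H^2$}\label{sec.b}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It is convenient to use the anti-linear operator
$$
H_uf=\Gamma_uf^\sharp=\bbP(u\overline f),\qquad \Dom H_u=\{f\in H^2:\bbP(u\overline f)\in H^2\}.
$$
The map $f\mapsto f^\sharp$ is an isometric involution of $H^2$ preserving $\calP$, so parts (i) and (ii) of Theorem~\ref{thm.a1} may be proved for $H_u$ in place of $\Gamma_u$.

\subsection{Proof of Theorem~\ref{thm.a1}(i): closedness}
The $k$th Fourier coefficient of $u\overline f$ is $\jap{u,z^kf}$. Hence a pair $(f,h)\in H^2\times H^2$ lies in the graph of $H_u$ if and only if
\begin{equation}
\jap{h,p}=\jap{u,pf}\qquad\text{for all }p\in\calP.
\label{b1}
\end{equation}
For each $p$ this is a closed condition on $(f,h)$. \qed

\subsection{Proof of Theorem~\ref{thm.a1}(ii): polynomials form a core}
Let $f\in\Dom H_u$ and $h=H_uf$. By dominated convergence, \eqref{b1} extends from $p\in\calP$ to $p\in H^\infty$. So for $\varphi\in H^\infty$ and $p\in\calP$,
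$$
\jap{u,p\varphi f}=\jap{h,p\varphi}=\jap{\bbP(\overline\varphi h),p}.
$$
This says that $\varphi f\in\Dom H_u$ and $H_u(\varphi f)=\bbP(\overline\varphi h)$. Using dominated convergence again, we find that for $\varphi_n,\varphi\in H^\infty$,
\begin{equation}
\varphi_n\to\varphi\text{ boundedly}\quad\Longrightarrow\quad\varphi_nf\to\varphi f\text{ in the graph norm of }H_u.
\label{b2}
\end{equation}
The case $f=\1$ shows that the closure of $\calP$ in the graph norm contains $H^\infty$.

It remains to approximate an arbitrary $f\in\Dom H_u$ by elements of $H^\infty$. Set
$$
F=2\bbP\abs{f}-\int_\bbT\abs{f}\,d\lambda\in H^2,\qquad\varphi_n=\frac{n}{n+F},\quad n\geq1.
$$
Then $\Re F=\abs{f}$ on $\bbT$, and so $\Re F\geq0$ in the disk by the Poisson formula. Therefore $\varphi_n\in H^\infty$, and almost everywhere on $\bbT$ we have
$$
\abs{\varphi_n}\leq1,\qquad\varphi_n\to1,\qquad\abs{\varphi_nf}\leq\frac{n\abs{f}}{n+\abs{f}}\leq n.
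$$
Thus $\varphi_nf\in H^\infty$, and $\varphi_nf\to f$ in the graph norm by \eqref{b2}. \qed

\subsection{Proof of Theorem~\ref{thm.a1}(iii): the adjoint}
For $f\in H^2$ and $k\geq0$, the number
$$
\jap{f,\Gamma_uz^k}=\sum_{j\geq0}\overline{\wh u_{j+k}}\,\wh f_j
$$
is the $k$th Fourier coefficient of $u^\sharp Jf$. So the adjoint of the restriction $\Gamma_u|_\calP$ is exactly $\Gamma_{u^\sharp}$. By (i) and (ii), $\Gamma_u$ is the closure of this restriction, and hence has the same adjoint. \qed

\subsection{The operator $H_u^2$ and its dependence on $u$}
By (iii) we have $(H_uf)^\sharp=\Gamma_{u^\sharp}f=\Gamma_u^*f$, with equality of domains. Hence $H_u^2=\Gamma_u\Gamma_u^*$ is the non-negative self-adjoint operator associated with the closed quadratic form $\norm{H_uf}^2$ on $\Dom H_u$. In particular, the unitary group $e^{itH_u^2}$ preserves both $\Dom H_u$ and this form.

\begin{lemma}\label{lma.b1}
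If $u_n\to u$ in $H^2$, then $e^{itH_{u_n}^2}\to e^{itH_u^2}$ strongly for every $t\in\bbR$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm.a1}, applied to $u$ and $u^\sharp$, the operator
$$
D_u=\begin{pmatrix}0&\Gamma_u\\ \Gamma_{u^\sharp}&0\end{pmatrix}
$$
is self-adjoint in $H^2\oplus H^2$ and has $\calP\oplus\calP$ as a core. For $x\in\calP\oplus\calP$ we have $D_{u_n}x\to D_ux$, since polynomials are bounded on $\bbT$. If $\zeta\notin\bbR$ and $y=(D_u-\zeta)x$, then
$$
(D_{u_n}-\zeta)^{-1}y-(D_u-\zeta)^{-1}y=(D_{u_n}-\zeta)^{-1}(D_u-D_{u_n})x\to0.
$$
Such vectors $y$ are dense, so the resolvents converge strongly. Consequently $\psi(D_{u_n})\to\psi(D_u)$ strongly for every bounded continuous $\psi$ on $\bbR$ \cite[Theorem~VIII.20]{RS}. Take $\psi(s)=e^{its^2}$ and note that $D_u^2=H_u^2\oplus H_{u^\sharp}^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cubic Szeg\H{o} flow}\label{sec.c}
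%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Known facts and the formula for the flow}
Write $\wt H_u=H_{S^*u}$. We use the following three results about \eqref{a2}.
\begin{enumerate}[\rm (A)]
\item
\cite{GG1} For every initial datum $u\in H^2\cap C^\infty(\bbT)$ there is a unique smooth solution, defined for all $t\in\bbR$, and its energy is constant. In particular, $\Phi(-t)\Phi(t)u=u$.
\item
\cite[Theorem 1]{GG2} For such $u$, for $t\in\bbR$ and $\abs{z}<1$,
$$
(\Phi(t)u)(z)=\jap{(I-ze^{-itH_u^2}e^{it\wt H_u^2}S^*)^{-1}e^{-itH_u^2}u,\1}.
$$
\item
\cite{GK} The flow on $\BMOA$ extends the smooth flow, and on bounded subsets of $\BMOA$ each $\Phi(t)$ is continuous with respect to the $H^2$ norm.
\end{enumerate}
Fact (C) serves only to identify our extension with $\Phi(t)$ at non-smooth points of $\BMOA$.

For arbitrary $u\in H^2$ and $t\in\bbR$, put
\begin{equation}
W=e^{-it\wt H_u^2}e^{itH_u^2},\qquad\Sigma=SW,\qquad v=e^{-itH_u^2}u,
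\label{c1}
\end{equation}
and define
\begin{equation}
(\Psi(t)u)(z)=\jap{(I-z\Sigma^*)^{-1}v,\1}=\sum_{m=0}^\infty\jap{v,\Sigma^m\1}z^m,\qquad\abs{z}<1.
\label{c2}
\end{equation}
By (B), $\Psi(t)u=\Phi(t)u$ for smooth $u$. The next statement is proved in Section~\ref{sec.d}.

\begin{theorem}\label{thm.c1}
For all $u\in H^2$ and $t\in\bbR$, we have $\Psi(t)u\in H^2$ and $\norm{\Psi(t)u}=\norm{u}$.
\end{theorem}

Granting this, we check that $\Psi(t)$ is the extension required in Theorem~\ref{thm.a2}. Property (i) is Theorem~\ref{thm.c1} itself.

\subsection{Proof of Theorem~\ref{thm.a2}(ii) and (iii): continuity}
The unitary operators in \eqref{c1} are strongly continuous in $t$ for fixed $u$. By Lemma~\ref{lma.b1}, applied to $u$ and $S^*u$, they are also strongly continuous in $u$ for fixed $t$. Hence each Taylor coefficient in \eqref{c2} is continuous in either variable. So is the norm $\norm{\Psi(t)u}=\norm{u}$. In $H^2$, convergence of all coefficients together with convergence of the norms implies norm convergence. This gives (ii) and (iii) for $\Psi$.

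If $u\in\BMOA$, its Fej\'er means $u_n$ are bounded in $\BMOA$ and tend to $u$ in $H^2$. By (ii) and (C),
$$
\Psi(t)u=\lim\Psi(t)u_n=\lim\Phi(t)u_n=\Phi(t)u,
$$
so $\Psi(t)$ does extend $\Phi(t)$. \qed

\subsection{Proof of Theorem~\ref{thm.a2}(iv): conservation of energy}
Let $u\in H^4$, and choose polynomials $u_n\to u$ in $H^4$. By (ii), a subsequence of $\Psi(t)u_n$ tends to $\Psi(t)u$ almost everywhere. Fatou's lemma and (A) give
$$
E(\Psi(t)u)\leq\lim E(\Psi(t)u_n)=\lim E(u_n)=E(u);
$$
in particular, $\Psi(t)u\in H^4$. By (A) and (ii), $\Psi(-t)\Psi(t)$ is the identity on $H^2$. So the same inequality, with $(-t,\Psi(t)u)$ in place of $(t,u)$, reads $E(u)\leq E(\Psi(t)u)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm.c1}}\label{sec.d}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The isometry $\Sigma$}
Fix $u\in H^2$ and $t\in\bbR$, and let $W$, $\Sigma$, $v$ be given by \eqref{c1}. Since $\Sigma$ is an isometry and $\Sigma^*\1=0$, the vectors $\Sigma^m\1$, $m\geq0$, are orthonormal. Let $\calM$ be their closed linear span. In view of \eqref{c2}, we must prove that $v\in\calM$.

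We need two properties of $\Sigma$. For $f\in H^2$, the series $\bbP(u\overline f)$ has coefficients $\jap{u,z^kf}$, $k\geq0$, while $\bbP(u\overline{Sf})$ and $\bbP((S^*u)\overline f)$ both have coefficients $\jap{u,z^{k+1}f}$. So the conditions $f\in\Dom H_u$, $Sf\in\Dom H_u$ and $f\in\Dom\wt H_u$ are equivalent, and when they hold,
\begin{equation}
\norm{H_uSf}^2=\norm{\wt H_uf}^2=\norm{H_uf}^2-\abs{\jap{f,u}}^2.
\label{d1}
\end{equation}
In particular, $\wt H_u^2=H_u^2-\jap{\cdot,u}u$ as self-adjoint operators. Differentiating $e^{-is\wt H_u^2}e^{isH_u^2}$ on their common domain, we get
$$
W-I=i\int_0^t\jap{\cdot,e^{-isH_u^2}u}\,e^{-is\wt H_u^2}u\,ds.
$$
The integrand is continuous in the trace norm, so \emph{$W-I$ is trace class}. This is the first property.

Next, each of the two groups in $W$ preserves the quadratic form of its generator, together with the domain of that form. Hence \eqref{d1} shows that $\Sigma$ maps $\Dom H_u$ into itself, and that for $f\in\Dom H_u$,
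\begin{equation}
\norm{H_u\Sigma f}^2=\norm{\wt H_uWf}^2=\norm{\wt H_ue^{itH_u^2}f}^2=\norm{H_uf}^2-\abs{\jap{f,v}}^2.
\label{d2}
\end{equation}
This is the second property.

\subsection{A trace computation}

\begin{lemma}\label{lma.d1}
If $g\in H^2$ satisfies \eqref{a3} for some constant $C$, then $g\in\calM$.
\end{lemma}
\begin{proof}
By \eqref{a3}, there is a bounded operator $B\geq0$ such that
$$
\jap{Bf,f}=\sum_{m=0}^\infty\abs{\jap{\Sigma^mf,g}}^2,\qquad f\in H^2.
$$
Shifting the index of summation gives $B-\Sigma^*B\Sigma=\jap{\cdot,g}g$. Further, with $X=S^*BS$,
$$
\Sigma^*B\Sigma-S^*BS=W^*XW-X=[W^*X,\,W-I].
$$
This is the commutator of a bounded operator and a trace class operator, so it is trace class and its trace is zero. Adding the two identities, we see that $B-S^*BS$ is trace class with trace $\norm{g}^2$. Now compute the same trace in the basis $\{z^k\}_{k\geq0}$, where the sum telescopes:
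$$
\norm{g}^2=\Tr(B-S^*BS)=\lim_{N\to\infty}\bigl(\jap{B\1,\1}-\jap{Bz^N,z^N}\bigr)\leq\jap{B\1,\1}.
$$
But $\jap{B\1,\1}=\sum_m\abs{\jap{\Sigma^m\1,g}}^2$ is the squared norm of the orthogonal projection of $g$ onto $\calM$. Hence $g\in\calM$.
\end{proof}

\subsection{Regularisation of $v$}

\begin{lemma}\label{lma.d2}
For every $\eps>0$, the vector $g=(I+\eps H_u^2)^{-1}v$ satisfies \eqref{a3} with $C=1/\eps$.
\end{lemma}
\begin{proof}
Write $R=(I+\eps H_u^2)^{-1}$, and for $f\in H^2$ set
$$
Q(f)=\min_{h\in\Dom H_u}\bigl(\norm{f-h}^2+\eps\norm{H_uh}^2\bigr).
$$
The minimum is attained at $h=Rf$. Indeed, if $Rf$ is replaced by $Rf+k$ with $k\in\Dom H_u$, the cross terms cancel because $f-Rf=\eps H_u^2Rf$, and the expression increases by $\norm{k}^2+\eps\norm{H_uk}^2$. Taking $h=0$ shows that $0\leq Q(f)\leq\norm{f}^2$.

Use $h=\Sigma Rf$ as a trial vector for $Q(\Sigma f)$. Since $\Sigma$ is an isometry and $R$ is self-adjoint, \eqref{d2} gives
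$$
Q(\Sigma f)\leq\norm{f-Rf}^2+\eps\norm{H_uRf}^2-\eps\abs{\jap{Rf,v}}^2=Q(f)-\eps\abs{\jap{f,g}}^2.
$$
Apply this to $f,\Sigma f,\dots,\Sigma^{N-1}f$ and add:
$$
\eps\sum_{m=0}^{N-1}\abs{\jap{\Sigma^mf,g}}^2\leq Q(f)-Q(\Sigma^Nf)\leq\norm{f}^2.
$$
It remains to let $N\to\infty$.
\end{proof}

\subsection{End of the proof}
By Lemmas~\ref{lma.d1} and~\ref{lma.d2}, $(I+\eps H_u^2)^{-1}v\in\calM$ for every $\eps>0$. As $\eps\to0$, these vectors converge to $v$. Thus $v\in\calM$, and
$$
\norm{\Psi(t)u}^2=\sum_{m=0}^\infty\abs{\jap{v,\Sigma^m\1}}^2=\norm{v}^2=\norm{u}^2.
$$
This proves Theorem~\ref{thm.c1}, and with it Theorem~\ref{thm.a2}. \qed

\begin{remark*}
The trace class property alone does not force $\calM=H^2$. If $W$ interchanges $\1$ and $z$ and fixes the other monomials, then $\calM=\{z\}^\perp$. It is identity \eqref{d2} that places the particular vector $v$ in $\calM$.
\end{remark*}

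\begin{thebibliography}{99}

\bibitem{BS}
{\sc C.~Berg, R.~Szwarc,}
\emph{Self-adjoint operators associated with Hankel moment matrices,}
J. Funct. Anal. \textbf{283} (2022), 109674.

\bibitem{GG1}
{\sc P.~G\'erard, S.~Grellier,}
\emph{The cubic Szeg\H{o} equation,}
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 761--810.

\bibitem{GG2}
{\sc P.~G\'erard, S.~Grellier,}
\emph{An explicit formula for the cubic Szeg\H{o} equation,}
Trans. Amer. Math. Soc. \textbf{367} (2015), 2979--2995.

\bibitem{GK}
{\sc P.~G\'erard, H.~Koch,}
\emph{The cubic Szeg\H{o} flow at low regularity,}
S\'eminaire Laurent Schwartz, EDP et applications (2016--2017), Exp. XIV, 14 pp.

\bibitem{GL}
{\sc P.~G\'erard, E.~Lenzmann,}
\emph{The half-wave maps equation on $\bbT$: global well-posedness in $H^{1/2}$ and almost periodicity,}
arXiv:2602.20895.

\bibitem{GP}
{\sc P.~G\'erard, A.~Pushnitski,}
\emph{Unbounded Hankel operators and the flow of the cubic Szeg\H{o} equation,}
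Invent. Math. \textbf{232} (2023), 995--1026; arXiv:2206.11543.

\bibitem{GP2}
{\sc P.~G\'erard, A.~Pushnitski,}
\emph{The cubic Szeg\H{o} equation on the real line: explicit formula and well-posedness on the Hardy class,}
Comm. Math. Phys. \textbf{405} (2024); arXiv:2307.06734.

\bibitem{GLM}
{\sc C.~Gu, M.~Li, P.~Ma,}
\emph{An $H^2$ extension for the flow of the cubic matrix Szeg\H{o} equation via unbounded Hankel operators,}
arXiv:2611.36089.

\bibitem{Hansen}
{\sc F.~Hansen,}
\emph{An operator inequality,}
Math. Ann. \textbf{246} (1980), 249--250.

\bibitem{HH}
{\sc J.~W.~Helton, R.~Howe,}
\emph{Integral operators: commutators, traces, index and homology,}
Lecture Notes in Math. \textbf{345}, Springer, 1973, 141--209.

\bibitem{MLZ}
{\sc T.~Ma, Y.~Lu, C.~Zu,}
\emph{Unbounded Helson forms with a moment representation,}
arXiv:2610.12252.

\bibitem{Moreau}
{\sc J.-J.~Moreau,}
\emph{Proximit\'e et dualit\'e dans un espace hilbertien,}
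Bull. Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{PT}
{\sc A.~Pushnitski, S.~Treil,}
\emph{Unbounded integral Hankel operators,}
arXiv:2502.04175.

\bibitem{RS}
{\sc M.~Reed, B.~Simon,}
\emph{Methods of modern mathematical physics. I: Functional analysis,}
Academic Press, 1980.

\bibitem{Rosenblum}
{\sc M.~Rosenblum,}
\emph{Perturbation of the continuous spectrum and unitary equivalence,}
Pacific J. Math. \textbf{7} (1957), 997--1010.

\bibitem{Sarason}
{\sc D.~Sarason,}
\emph{Unbounded Toeplitz operators,}
Integral Equations Operator Theory \textbf{61} (2008), 281--298.

\bibitem{Suarez}
{\sc D.~Su\'arez,}
\emph{Closed commutants of the backward shift operator,}
Pacific J. Math. \textbf{179} (1997), 371--396.

\bibitem{Timotin}
{\sc D.~Timotin,}
\emph{The invariant subspaces of $S\oplus S^*$,}
Concr. Oper. \textbf{7} (2020), 116--123.

\bibitem{Voiculescu}
{\sc D.~Voiculescu,}
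\emph{Some results on norm-ideal perturbations of Hilbert space operators,}
J. Operator Theory \textbf{2} (1979), 3--37.

\end{thebibliography}
\end{document}
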